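\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear Subsidies for Monotone Chores and Linear Transfers for Monotone Goods, for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much money is needed to divide indivisible items among $n$ agents without envy, when valuations are monotone and each item changes the value of a bundle by at most one. We prove that a total subsidy of $O(n)$ suffices for chores, and that budget-balanced transfers of total size $O(n)$ suffice for goods. Both bounds hold for every number of agents and items, and both are optimal up to a constant factor. The best previous bounds were $O(n^{3/2}\sqrt{\log n})$ and $O(n\log n)$, respectively.
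\end{abstract}

\section{Introduction}

Dividing tasks and resources fairly is a basic problem for any group of self-interested agents. The standard requirement is envy-freeness: nobody should prefer the share of somebody else. With indivisible items this is often impossible, but it can always be achieved if items are accompanied by payments \cite{HS19}. The question is how large the payments must be.

Normalise valuations so that one item is worth at most one unit of money. For additive valuations, one unit per agent is enough \cite{BDN20,LMS26}. For general monotone valuations all known bounds on the total are superlinear in the number $n$ of agents, and Dupr\'e la Tour and Suzuki \cite{DS26} ask whether a linear bound holds. This question is the subject of the paper.

\subsection{Small Envy, Large Payments}

Suppose three agents hold bundles of chores $B_1,B_2,B_3$, valued as follows:
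\begin{center}
\begin{tabular}{lccc}
 & $B_1$ & $B_2$ & $B_3$\\
\toprule
agent 1 & $-1$ & $-3$ & $-4$\\
agent 2 & $-1$ & $-2$ & $-4$\\
agent 3 & $-2$ & $-2$ & $-3$\\
\midrule
least subsidy & $0$ & $1$ & $2$
\end{tabular}
\end{center}
Nobody envies anybody by more than one unit. Yet once agent 2 has been compensated for her envy of agent 1, agent 3 envies her more, and needs two units. A chain of this kind through $n$ agents costs $\Theta(n^2)$. So it is not enough to round a fair fractional division with a small error for each agent. We will instead keep all agents but one exactly envy-free, and let a single, almost indifferent, agent absorb the errors.

\subsection{Contribution \& Context}

We prove that monotone chores can always be divided without envy using a total subsidy of $O(n)$ (Theorem~\ref{thm:chores}). This answers the question above for chores. For monotone goods we prove the same bound for the total size of budget-balanced transfers among the agents (Theorem~\ref{thm:transfers}). We do not obtain a linear \emph{subsidy} for goods, which remains open. Our results bear on three lines of work.

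\paragraph{Subsidies}
Brustle et al.\ \cite{BDN20} gave a quadratic bound for monotone goods, and Kawase et al.\ \cite{KMS25} a sharper quadratic bound that also covers chores. Dupr\'e la Tour and Suzuki \cite{DS26} proved $O(n^{3/2}\sqrt{\log n})$ for both classes. To our knowledge this was the best bound for monotone chores, with linear bounds known for special cases such as additive \cite{LMS26} and dichotomous \cite{SS26} valuations. For goods, Dupr\'e la Tour, Mackenzie and Suzuki \cite{DMS26} recently obtained $O(n\log n)$.

\paragraph{Transfers}
Narayan, Suzuki and Vetta \cite{NSV21} studied payments that sum to zero, so that no outside funding is needed, and measured their size by the sum of their absolute values. A bound on subsidies gives a bound of the same order on transfers. For goods the best previous bound was the one implied by \cite{DMS26}.

\paragraph{Topological Fair Division}
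Dupr\'e la Tour and Fujii \cite{DF25} bounded subsidies by combining necklace splitting with few pieces per agent \cite{JPZ21} and randomised rounding. We use both ideas. Arguments of this type need a prime-power number of bundles. We apply them to a prime number $q<n$ of bundles, and prepare the other $n-q$ by a probabilistic construction.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} gives the model and two tools. Section~\ref{sec:anchored} shows that a partial outcome with an almost indifferent agent can be completed cheaply. Section~\ref{sec:side} prepares the $n-q$ exceptional bundles. Section~\ref{sec:main} constructs the partial outcome and derives the main theorems. Section~\ref{sec:discussion} discusses the results, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries: Envy-Freeness with Payments}\label{sec:prelim}

\subsection{Basic Definitions}

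Let $N$ be a set of $n$ agents and $M$ a set of $m\ge1$ items. Agent $i$ has a valuation $v_i:2^M\to\R$ with $v_i(\emptyset)=0$. In an instance of \textbf{monotone goods} all marginal values $v_i(S\cup\{g\})-v_i(S)$ lie in $[0,1]$. In an instance of \textbf{monotone chores} they all lie in $[-1,0]$. Nothing else is assumed.

To treat both cases at once, write $S\preceq T$ for $S\subseteq T$ in the case of goods and for $S\supseteq T$ in the case of chores. Thus $S\preceq T$ implies $v_i(S)\le v_i(T)$ for all $i$. We write $U^-$ and $U^+$ for the $\preceq$-least and $\preceq$-greatest subsets of a set $U$. One of them is $\emptyset$ and the other is $U$.

\begin{definition}
A \emph{partial outcome} consists of $n$ disjoint bundles $B_j\subseteq M$, a payment $p_j\in\R$ attached to each, and a bijection assigning the bundles to the agents. It is an \emph{outcome} if the bundles cover $M$. It is \emph{envy-free} if each agent $i$ holds a bundle that maximises $v_i(B_j)+p_j$. The payments are \emph{subsidies} if they are nonnegative, and \emph{transfers} if they sum to zero.
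\end{definition}

Adding a constant to all payments preserves envy-freeness. Subsidies of at most $n-1$ per agent always suffice, for goods and for chores \cite[Theorem 1]{KMS25}. We may therefore assume throughout that $n$ exceeds a sufficiently large absolute constant.

\subsection{Ceilings, Champions and Slack}

Fix a vector $u\in\R^N$ of utility levels. The \textbf{slack} of agent $i$ for a bundle $B_j$ with payment $p_j$ is $u_i-v_i(B_j)-p_j$. The \textbf{ceiling} of a set $S$ is
\[
Q_u(S)=\min_{i\in N}\,\bigl(u_i-v_i(S)\bigr),
\]
the largest payment at which all slacks for $S$ are nonnegative. An agent attaining the minimum is a \textbf{champion} of $S$, a term we borrow from the literature following \cite{CKMS21}. The ceiling is nonincreasing with respect to $\preceq$, and one item changes it by at most one.

For an envy-free partial outcome, $u$ will always be the vector of actual utilities. Then all slacks are nonnegative, each agent has slack zero for her own bundle, and $p_j=Q_u(B_j)$. Our first lemma is one augmentation of the Hungarian method.

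\begin{lemma}\label{lem:repair}
Consider a partial outcome and a vector $u$ for which all slacks are nonnegative. Suppose that each agent has slack zero for her own bundle, except for one agent $a$, whose slack is at most $\sigma$. Then we can raise each payment by at most $\sigma$ and reassign the bundles so that the result is envy-free and $a$ has utility $u_a$.
\end{lemma}
\begin{proof}
Index bundles by their holders and let $s_{ij}$ be the slack of $i$ for $B_j$. Let $d(j)$ be the distance from $j$ to $a$ in the complete digraph with arc lengths $s_{ij}$. Put $\delta=\min_j(s_{aj}+d(j))$, so that $\delta\le s_{aa}\le\sigma$, and put $\delta_j=\max(0,\delta-d(j))$. Add $\delta_j$ to $p_j$ for all $j$, and add $\delta_i$ to $u_i$ for $i\ne a$.

The new slacks are $s_{ij}+\delta_i-\delta_j\ge0$ for $i\ne a$, and $s_{aj}-\delta_j\ge0$. The latter vanishes for a minimiser $j$, and the former vanish along a shortest path from that $j$ to $a$. Give $B_j$ to $a$, and let every other agent on the path take the next bundle. Everybody now has slack zero for her own bundle.
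\end{proof}

\subsection{Two Tools}

The first tool combines Brouwer's theorem with the usual Borsuk--Ulam theorem for $\Z_q$ \cite{BSS81}. Let $X_{q,d}$ be the join of $d+1$ copies of $\Z_q$. A point of $X_{q,d}$ cuts $[0,1]$ into $d+1$ consecutive intervals and labels those of positive length by elements of $\Z_q$. The group $\Z_q$ acts freely by shifting labels.

\begin{lemma}\label{lem:top}
Let $q$ be an odd prime, $d=c(q-1)$, $X=X_{q,d}$, and let $K\subseteq\R^k$ be a compact box with nonempty interior. Let $F_1,\dots,F_c:X\times K\to\R^{\Z_q}$ and $\Phi:X\times K\to K$ be continuous. Suppose that shifting labels shifts the coordinates of each $F_l$ and leaves $\Phi$ unchanged. Then there is a point $(\xi,y)$ at which $\Phi(\xi,y)=y$ and each $F_l$ has all its coordinates equal.
\end{lemma}
\begin{proof}
Let $V$ be the representation of $\Z_q$ on the vectors in $\R^{\Z_q}$ with sum zero. It is a sum of nontrivial complex characters, so the Euler class of $V^{\oplus c}$ in $H^d(B\Z_q;\mathbb F_q)$ is nonzero. As $X$ is $(d-1)$-connected, this group injects into $H^d(Y;\mathbb F_q)$, where $Y=X/\Z_q$. So the vector bundle $\mathcal V$ over $Y$ associated with $V^{\oplus c}$ has nonzero Euler class.

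Subtract from each $F_l$ the mean of its coordinates, and call the resulting tuple $F$. If the lemma fails, $(F,\,y-\Phi)$ is a nowhere zero section of $\mathcal V\oplus\R^k$ over $Y\times K$. Its Euler class relative to $Y\times\partial K$ is then zero. Fix $y_0$ in the interior of $K$. The linear homotopy from this section to $(0,\,y-y_0)$ has no zero on $Y\times\partial K$, because $(1-t)\Phi+ty_0$ is interior for $t>0$. But the relative Euler class of $(0,\,y-y_0)$ is the product of the Euler class of $\mathcal V$ with a generator of $H^k(K,\partial K;\mathbb F_q)$. This is nonzero by the K\"unneth formula, a contradiction.
\end{proof}

A subset of $M$ is \textbf{$\rho$-random} if it contains each item independently with probability $\rho$. The second tool is a relative of the spread lemmas of \cite{ALWZ21,FKNP21}, and its proof follows Talagrand's inductive method \cite{T95}.

\begin{lemma}\label{lem:sprinkle}
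Let $0<\rho_0\le\rho_1<1$ and $\Lambda=\rho_1/\rho_0$. Suppose a $\rho_0$-random set contains a member of $\F\subseteq2^M$ with probability $\nu>0$. Let $U$ be $\rho_1$-random and $d(U)=\min_{S\in\F}|S\setminus U|$. Then $\E\,\Lambda^{d(U)}\le1/\nu$.
\end{lemma}
\begin{proof}
We may assume that $\F$ is closed under supersets. We use induction on the ground set, the empty one being trivial. Fix an item $g$. Let $\F_0$ and $\F_1$ consist of the sets $S\subseteq M\setminus\{g\}$ with $S\in\F$ and with $S\cup\{g\}\in\F$, respectively. Define $\nu_0,\nu_1,d_0,d_1$ accordingly, and put $x=\nu_0/\nu_1\in[0,1]$. Then $\nu=\nu_1(x+\rho_0(1-x))$.

We have $d=d_1$ if $g\in U$, and $d=\min(d_0,1+d_1)$ otherwise. By induction,
\[
\nu\,\E\,\Lambda^{d(U)}\le\bigl(\rho_1+(1-\rho_1)\min(1/x,\Lambda)\bigr)\bigl(x+\rho_0(1-x)\bigr).
\]
The right side increases with $x$ on $[0,1/\Lambda]$. For $x\ge1/\Lambda$ it equals
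\[
\bigl(1-\rho_1(1-x)\bigr)\Bigl(1+\frac{\rho_0}{x}(1-x)\Bigr)\le1-\rho_1^2(1-x)^2\le1.\qedhere
\]
\end{proof}

\section{Outcomes with an Almost Indifferent Agent}\label{sec:anchored}

In this section we identify the partial outcomes that we know how to complete at linear cost.

\begin{definition}
An envy-free partial outcome is \emph{$(\sigma,e,r)$-anchored} if at most $r$ items are unallocated and some agent, the \emph{anchor}, has slack at most $\sigma$ for all but at most $e$ of the bundles.
\end{definition}

The next proof uses payment increases by shortest-path distances and exchanges along paths of indifferent agents, as in \cite{DMS26}.

\begin{proposition}\label{prop:complete}
Let $e\ge1$. From a $(\sigma,e,r)$-anchored partial outcome with payments $p$ one can obtain an envy-free outcome with payments $p'$ such that
\[
\sum_j|p'_j-p_j|\le r+e(1+\ln e)+\sigma n.
\]
For chores, moreover, $p'_j\ge p_j$ for all $j$.
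\end{proposition}
\begin{proof}
Let $a$ be the anchor and let $G$ be the set of bundles for which she has slack at most $\sigma$. It includes her own bundle. Consider the complete digraph on the bundles in which the length of the arc $j\to l$ is the slack of the holder of $j$ for $l$.

We maintain an envy-free partial outcome and a set $Y$ of bundles outside $G$ such that \emph{every bundle is at distance zero from $G\cup Y$}. Initially $Y$ is the complement of $G$. The bundles in $G$, their payments and their holders stay fixed until the final step.

Suppose that $Y\ne\emptyset$ and some item is unallocated. For $x\in Y$, let $d_x(j)$ be the distance from $(G\cup Y)\setminus\{x\}$ to $j$, and let $Z_x=\{j:d_x(j)>0\}$. A bundle in $Z_x$ is at distance zero from $x$ and from no other member of $G\cup Y$. So the sets $Z_x$ are pairwise disjoint and avoid $G$. Choose $x$ with $|Z_x|\le e/|Y|$. There are two cases.

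\fbox{Case 1} $d_x(x)\le1$. Then $d_x(j)\le1$ for all $j$. Add $d_x(j)$ to each $p_j$. By the triangle inequality all arc lengths stay nonnegative, and shortest paths from $(G\cup Y)\setminus\{x\}$ now have length zero. Remove $x$ from $Y$. The payments have risen by at most $|Z_x|$ in total.

\fbox{Case 2} $d_x(x)>1$. Take an unallocated item $g$, put $S=B_x\cup\{g\}$, and let $i$ be a champion of $S$. Her slack for $B_x$ is
\[
\bigl(v_i(S)-v_i(B_x)\bigr)+\bigl(Q_u(S)-Q_u(B_x)\bigr)\le1,
\]
since one term lies in $[0,1]$ and the other in $[-1,0]$. Hence her bundle lies in $Z_x$. Take a simple path of length zero from $x$ to her bundle. All its vertices lie in $Z_x$. Replace $B_x$ by $S$ with payment $Q_u(S)$, give it to $i$, and let every other holder on the path take the next bundle. No utility changes, the result is envy-free, and $p_x$ has changed by at most one.

The invariant survives. Paths of length zero from $(G\cup Y)\setminus\{x\}$ avoid $Z_x$ and are unaffected. The exchange path can now be traversed backwards from $x$ at length zero, since each mover is indifferent to the bundle she left, if it is not $x$. Its vertices have the same set of holders as before, so the rest of $Z_x$ is still reached from them at length zero.

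\smallskip
Repeat this while possible. If the items run out, we are done. Otherwise $Y=\emptyset$. Add all remaining items to the bundle of $a$, and set its payment to its ceiling. This changes the payment by at most the number of items added. If $a$ is a champion of the new bundle, we are done. If not, let $i$ be a champion, and take a simple path of length zero from $G$ to her bundle, with only its first vertex $j$ in $G$. Give the new bundle to $i$, and let every other holder on the path take the next bundle. If $j$ was not held by $a$, give it to $a$. Everybody has slack zero for her own bundle except possibly $a$, whose slack is at most $\sigma$. Lemma~\ref{lem:repair} restores envy-freeness at a cost of at most $\sigma n$.

Case 1 contributes at most $e(1+\frac12+\dots+\frac1e)$ in total, and adding items contributes at most $r$. Adding a chore never lowers a ceiling, so for chores no payment ever falls.
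\end{proof}

It remains to find an anchored partial outcome with $\sigma=O(1)$, $e\le n^{2/3}$, $r=O(n)$ and payments in an interval of bounded length.

\section{Preparing the Side Bundles}\label{sec:side}

For large $x$ the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP01}. So we can fix a prime $q$ with $n-n^{2/3}\le q\le n-2$. Put $e=n-q$ and $s=e-1$. Fix an agent $a$, who will be the anchor, and write $f=v_a$. Fix also a set $H$ of $s$ other agents, called \textbf{tenants}.

Lemma~\ref{lem:top} will make $a$ almost indifferent among $q$ \emph{main} bundles. This is useless if she much prefers one of the $e$ \emph{side} bundles. We prevent this by choosing side bundles that the tenants accept at payments which do not attract $a$. The choice depends on how much the main bundles are worth to $a$, which we do not know in advance. We therefore construct a continuous family of choices that runs through all possible values.

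The parameters are
\[
L=\lceil n^{3/4}\rceil,\quad \rho_0=\frac{16}{q},\quad \rho_1=\frac1{4L},\quad \pi=n^{-10},\quad C=60,\quad \eps=\frac1{4n}.
\]
For large $n$ we have $\Lambda=\rho_1/\rho_0\ge n^{1/5}$.

\subsection{Tame Sets and Rich Sets}

Let $W$ be $\rho_0$-random. We define the following thresholds.
\begin{itemize}
\item For $i\in N$, $\ell_i$ is the least $t$ with $\Pr[v_i(W^-)\le t]\ge\pi$.
\item $h$ is the greatest $t$ with $\Pr[f(W^+)\ge t]\ge\pi$.
\item $\alpha_*$ is the least integer with $\Pr[f(W^-)\le\alpha_*]\ge2\pi$.
\item For $i\in H$ and an integer $\alpha\ge\alpha_*$, $\tau_i(\alpha)$ is the greatest $t$ such that, with probability at least $\pi$, some $S\subseteq W$ has $f(S)\le\alpha$ and $v_i(S)\ge t$.
\end{itemize}
With probability at least $\pi$ we have both $f(W^-)\le\alpha_*$ and $v_i(W^-)\ge\ell_i$. So $\tau_i(\alpha)$ is well defined and $\tau_i(\alpha)\ge\ell_i$.

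\begin{definition}
Let $\alpha\ge\alpha_*$ be an integer.
\begin{enumerate}
\item A set $S$ is \emph{$\alpha$-tame} if $\alpha_*-1<f(S)\le h$, if $v_i(S)\ge\ell_i$ for all $i\in N$, and if $f(S)\le\alpha$ implies $v_i(S)\le\tau_i(\alpha)$ for all $i\in H$.
\item A set $U$ is \emph{wide} if $f(U^+)\ge h-C$ and $v_i(U^-)\le\ell_i+C$ for all $i\in N$.
\item A set $U$ is \emph{$\alpha$-rich} if it is wide and, for each $i\in H$, some $S\subseteq U$ has $f(S)\le\alpha+C$ and $v_i(S)\ge\tau_i(\alpha)-C$.
\end{enumerate}
\end{definition}

Note that supersets of wide sets are wide.

\begin{lemma}\label{lem:rich}
Fix $\alpha\ge\alpha_*$. All subsets of a $\rho_0$-random set are $\alpha$-tame with probability at least $1-3n^{-9}$. A $\rho_1$-random set is $\alpha$-rich with probability at least $1-3/n$.
\end{lemma}
\begin{proof}
By the definitions of the thresholds, the first property fails with probability at most $(n+s+3)\pi\le3n^{-9}$.

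For the second, consider the $n+s+1$ families
\[
\{S:v_i(S)\le\ell_i\},\qquad \{S:f(S)\ge h\},\qquad \{S:f(S)\le\alpha,\ v_i(S)\ge\tau_i(\alpha)\}.
\]
For each of them, $W$ contains a member with probability at least $\pi$. By Lemma~\ref{lem:sprinkle} and Markov's inequality, a $\rho_1$-random set $U$ contains all but $C$ items of some member $S$, except with probability $\Lambda^{-C}/\pi\le n^{-2}$. Passing from $S$ to $S\cap U$ changes every value by at most $C$, and $U^-\preceq S\cap U\preceq U^+$. A union bound finishes the proof.
\end{proof}

In words, whatever a small random set offers with polynomially small probability, a somewhat larger one almost surely offers too, up to a constant. The constant does not depend on $m$.

\subsection{An Auction among the Tenants}

A tenant must not be drawn away by the bundle of another tenant. We arrange this by an ascending auction in the style of \cite{DGS86}, in which bundles are trimmed as in \cite{CKMS21}. The auction is run on the probability space itself.

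\begin{definition}
Let $w\in\R^H$. A set $T$ \emph{suits} $i\in H$ at $(\alpha,w)$ up to $\eta$ if $f(T)\le\alpha+C$ and the number $y=v_i(T)-w_i$ satisfies
\[
-\eta\le y\le2C\qquad\text{and}\qquad v_l(T)-w_l\le y+\eta\quad\text{for all }l\in H.
\]
A set \emph{serves} $i$ at $(\alpha,w)$ if it is wide and has a subset that suits $i$ at $(\alpha,w)$ up to $\eps$.
\end{definition}

\begin{lemma}\label{lem:auction}
There are an integer $\Theta\ge1$ and pairs $(\alpha^k,w^k)\in\Z\times\R^H$, for $0\le k\le\Theta$, such that:
\begin{enumerate}
\item[(i)] $\alpha^0=\alpha_*+1$ and $\alpha^\Theta>h+10$;
\item[(ii)] $0\le\alpha^{k+1}-\alpha^k\le1$ and $0\le w_i^{k+1}-w_i^k\le\eps$ for all $i\in H$;
\item[(iii)] $w_i^k\ge\tau_i(\alpha^k-1)-C$ for all $i\in H$;
\item[(iv)] for each $I\subseteq H$, a $\rho_1$-random set serves some $i\in I$ at $(\alpha^k,w^k)$ with probability at least $|I|/(4s)$.
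\end{enumerate}
\end{lemma}
\begin{proof}
Realise a $\rho_1$-random set $U$ on an atomless probability space. We maintain a pair $(\alpha,w)$ and pairwise disjoint events $E_i$, $i\in H$. Each $E_i$ is either empty or has probability $1/(4s)$, and on $E_i$ the set $U$ serves $i$ at $(\alpha,w)$. Start with $\alpha=\alpha_*$, $w_i=\ell_i-C$ and all events empty. Repeat the following step.

\fbox{Case 1} Some tenant $i$ has $E_i=\emptyset$ or $w_i<\tau_i(\alpha)-C$. The number $w_i$ is only raised when $E_i$ is made nonempty, so either way $w_i\le\tau_i(\alpha)-C$. Put $\varphi(S)=\max_{l\in H}(v_l(S)-w_l)$.

With probability at least $1-\frac14-\frac3n\ge\frac12$, none of the events occurs and $U$ is $\alpha$-rich. In that case some $S\subseteq U$ has $f(S)\le\alpha+C$ and $\varphi(S)\ge0$. Go from $S$ to $U^-$ one item at a time, and let $T$ be the last set with $\varphi(T)\ge0$. Then $f(T)\le\alpha+C$. If $T\ne U^-$ then $\varphi(T)<1$, and if $T=U^-$ then $\varphi(T)\le2C$ because $U$ is wide.

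Some tenant $l$ attains the maximum in $\varphi(T)$ on a part of this event of probability at least $1/(2s)$. Replace $E_l$ by a subset of that part of probability $1/(4s)$, and raise $w_l$ by $\eps$. On the new $E_l$, the set $T$ suits $l$ up to $\eps$. Sets that suited other tenants still do.

\fbox{Case 2} Otherwise, raise $\alpha$ by one. This also preserves the invariant.

\smallskip
We raise $w_l$ only when $w_l\le v_l(T)\le m$. So Case 1 occurs finitely often and $\alpha$ grows without bound. Record the pairs $(\alpha,w)$ from the first moment at which $\alpha=\alpha_*+1$ until a later moment at which $\alpha>h+10$. Properties (i) and (ii) are clear. Property (iii) held when $\alpha$ was last raised, and $w$ never falls. All events are nonempty from the first recorded moment, and their disjointness gives (iv).
\end{proof}

\subsection{A Continuous Schedule}

We now fix actual sets for every stage of the auction. At the same time we distribute the items over $q$ \textbf{cells}, from which the main bundles will be cut.

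\begin{lemma}\label{lem:stages}
There are sets $U_i^k$, for $i\in H\cup\{\circ\}$, and maps $c^k:M\to\{1,\dots,q\}$, for $0\le k\le\Theta$, such that:
\begin{enumerate}
\item[(i)] $U_i^k$ serves $i$ at $(\alpha^k,w^k)$ for $i\in H$, and $U_\circ^k$ is wide;
\item[(ii)] for $k<\Theta$, the $2e$ sets with superscript $k$ or $k+1$ are pairwise disjoint;
\item[(iii)] for $k<\Theta$ and any set $A$ of eight cells, every subset of
$\{g:c^k(g)\in A\text{ or }c^{k+1}(g)\in A\}$ is $(\alpha^k-1)$-tame.
\end{enumerate}
\end{lemma}
\begin{proof}
For each item $g$ and each $0\le k\le\Theta+1$ choose, independently and uniformly, a bit $b^k(g)$, an index $r^k(g)\in\{1,\dots,L\}$ and a cell $c^k(g)$. The \emph{candidates} of stage $k$ are the $L$ sets
\[
\{g:b^k(g)=1,\ b^{k+1}(g)=0,\ r^k(g)=r\},\qquad 1\le r\le L.
\]
Each is $\rho_1$-random, and the candidates of two consecutive stages are pairwise disjoint.

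For nonempty $I\subseteq H$, let $Z_I$ count the candidates of stage $k$ that serve some $i\in I$ at $(\alpha^k,w^k)$. By Lemma~\ref{lem:auction}(iv), $\E Z_I\ge n^{1/12}|I|/4$. Serving is preserved under supersets, and the items fall independently into at most one candidate each. So the $L$ indicators counted by $Z_I$ are negatively associated and obey the Chernoff bound \cite{DR98}:
\[
\Pr[Z_I\le\E Z_I/2]\le\exp(-n^{1/12}|I|/32).
\]
There are at most $s^j$ sets $I$ of size $j$. Hence, with probability $1-o(1)$, we have $Z_I\ge|I|+1$ for all nonempty $I$. Hall's theorem then gives distinct candidates serving the tenants, and a further wide candidate is left for $U_\circ^k$.

The set in (iii) contains each item independently with probability at most $\rho_0$. By Lemma~\ref{lem:rich} and a union bound over at most $n^8$ sets $A$, property (iii) fails for a given $k$ with probability at most $3/n$.

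So the event that stage $k$ fails in either way has probability at most $1/10$. It depends only on the variables with superscripts $k$ and $k+1$, and is therefore independent of all other such events except two. The Lov\'asz Local Lemma \cite{AS16} states that events of probability at most $P$, each independent of all but $d$ others, can be avoided simultaneously if $\exp(1)\,P(d+1)\le1$. It applies here, whatever the value of $\Theta$.
\end{proof}

For $T\subseteq U$, a \textbf{standard path through $T$} is a continuous map from $[0,1]$ to the edges of the cube $[0,1]^U\subseteq[0,1]^M$, with sets identified with vertices. On $[0,\frac13]$ it ascends in the order $\preceq$ from $U^-$ to $T$. On $[\frac13,\frac23]$ it rests at $T$. On $[\frac23,1]$ it ascends from $T$ to $U^+$. A \textbf{rounding} of a point of the cube is a vertex that agrees with it in all its integral coordinates.

\begin{proposition}\label{prop:schedule}
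There are continuous maps $x_j:[0,\Theta]\times[0,1]\to[0,1]^M$, one for each of $e$ \emph{side slots} $j$, with the following properties for all $k<\Theta$ and $\theta\in[k,k+1]$.
\begin{enumerate}
\item[(i)] The paths $x_j(\theta,\cdot)$ use pairwise disjoint sets of items, and each of their points has at most two fractional coordinates.
\item[(ii)] Every rounding $S$ of $x_j(\theta,0)$ has $v_i(S)\le\ell_i+C$ for all $i\in N$. Every rounding $S$ of $x_j(\theta,1)$ has $f(S)\ge h-C$.
\item[(iii)] All side slots but one can be matched with the tenants so that, if $j$ is matched with $i$, then $x_j(\theta,\cdot)$ is a standard path through a set that suits $i$ at $(\alpha^{k+1},w^{k+1})$ up to $2\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
Number the tenants $1,\dots,s$. Let $P_i^k$ be a standard path in $U_i^k$ through a set that suits $i$ at $(\alpha^k,w^k)$ up to $\eps$. By Lemma~\ref{lem:auction}(ii), this set also suits $i$ at $(\alpha^{k+1},w^{k+1})$ up to $2\eps$. Let $P_\circ^k$ be any standard path in $U_\circ^k$.

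At time $k$ the side slots follow these $e$ paths in some order. During $[k,k+1]$ we deform one path at a time:
\[
P_\circ^k\text{ into }P_1^{k+1},\quad P_1^k\text{ into }P_2^{k+1},\quad\dots,\quad P_s^k\text{ into }P_\circ^{k+1}.
\]
At every moment the $s$ paths not being deformed belong to distinct tenants, which gives (iii).

To deform a path in $U$ into a path in $U'$, keep the end at $\emptyset$ fixed. Move the other end along edges from $U$ to $U\cup U'$ by adding items, and then to $U'$ by removing items. Every vertex on the way contains one of the wide sets $U$ and $U'$, which gives (ii). We have now mapped the boundary of a square into the $2$-skeleton of $[0,1]^{U\cup U'}$. That skeleton is simply connected, so the map extends to the square. Together with Lemma~\ref{lem:stages}(ii), this gives (i).
\end{proof}

\section{Linear Payments}\label{sec:main}

This section uses the schedule to construct an anchored partial outcome, and then proves the main theorems.

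\subsection{Anchored Outcomes Exist}

\begin{proposition}\label{prop:exists}
For large $n$, every instance of monotone goods or monotone chores has a $(213,\,e,\,5n)$-anchored partial outcome whose payments lie in an interval of length $538$.
\end{proposition}
\begin{proof}
Let $O=N\setminus\{a\}$ and $X=X_{q,5(q-1)}$. The labels in $\Z_q$ are the \emph{main slots}. We will apply Lemma~\ref{lem:top} to the variables
\[
\xi\in X,\qquad (u,t,\theta)\in K=[0,m]^O\times[0,1]^e\times[0,\Theta].
\]

\fbox{Step 1} \emph{Random bundles.} Divide $[0,1]$ into $q$ equal cells, and each cell into $m$ equal \emph{sites}, one for each item. At time $\theta=k$, item $g$ occupies its site in cell $c^k(g)$. During $[k,k+1]$ the items move to their new cells one after another. While it is the turn of $g$, a continuous function $\omega_g(\theta)$ rises from $0$ to $1$ and returns to $0$, and $g$ changes cell at the peak. At other times $\omega_g=0$.

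Write $x_{jg}$ for coordinate $g$ of $x_j(\theta,t_j)$, and put $z_g=\max(\omega_g,\max_jx_{jg})$. For a main slot $j$, let $y_{jg}$ be the fraction of the current site of $g$ that $\xi$ labels $j$. Let $\kappa:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. The random bundle $S_j$ contains each item $g$ independently, with probability
\[
\kappa(z_g)\max(0,2y_{jg}-1)\ \text{ for a main slot},\qquad \max(0,2x_{jg}-1)\ \text{ for a side slot}.
\]
These probabilities are continuous in all variables, since $z_g=1$ when $g$ changes cell. A \emph{variant} of $j$ is a set that $S_j$ equals with positive probability. Each item has positive probability in at most one slot, so variants of distinct slots are always disjoint.

\smallskip
\fbox{Step 2} \emph{The equations.} Let $Q^O(S)=\min_{i\in O}(u_i-v_i(S))$. Let $\lambda$ and $\beta$ be the averages over the main slots of $\E\,Q^O(S_j)$ and $\E f(S_j)$. Extend $u$ to $N$ by
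\[
u_a=\lambda+\beta+3C+17,
\]
and write $Q=Q_u$.

Fix $\eta>0$. Give each set $S$ unit weight, shared among the agents in proportion to $\exp((v_i(S)-u_i)/\eta)$. In main slots it is shared among $O$ only, and in side slots among all of $N$. Let $\mu_{ij}$ be the expected share of agent $i$ in $S_j$. Define
\[
\mu_a=\sum_{j\text{ side}}\mu_{aj},\qquad \gamma=\frac{q-1+\mu_a}{q},\qquad
\mu_i=\gamma\sum_{j\text{ main}}\mu_{ij}+\sum_{j\text{ side}}\mu_{ij}\quad(i\in O).
\]
Then $\sum_{i\in O}\mu_i=\gamma q+e-\mu_a=n-1$.

Let $\alpha(\theta)$ interpolate the numbers $\alpha^k$ linearly. Let $b(t)$ be $0$ on $[0,\frac13]$, equal to $2C+5$ on $[\frac23,1]$, and linear in between. The map $\Phi$ performs the updates
\begin{align*}
u_i&\mapsto u_i+\mu_i-1,\\
t_j&\mapsto t_j+\E\,Q(S_j)-\lambda-b(t_j),\\
\theta&\mapsto\theta+\beta+10-\alpha(\theta),
\end{align*}
and then projects onto $K$. The coordinates of $F_1,\dots,F_5$ at a main slot $j$ are:
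\begin{enumerate}
\item $\E\,Q^O(S_j)$;
\item $\E f(S_j)$;
\item the total length labelled $j$;
\item the fifth largest length of an interval labelled $j$, or $0$ if there is none;
\item $\sum_gy_{jg}z_g(1-z_g)$.
\end{enumerate}
All these maps are continuous and have the required symmetry. Lemma~\ref{lem:top} gives a fixed point of $\Phi$ at which each of the five quantities is the same in all main slots.

At this point $\mu_i=1$ for all $i\in O$. Otherwise there are $i,l\in O$ with $\mu_i>1>\mu_l$, which forces $u_i=m$ and $u_l=0$. Then $v_i(S)-u_i\le v_l(S)-u_l$ for all $S$, so $\mu_i\le\mu_l$, a contradiction.

Now let $\eta\to0$ along a sequence on which the point and the shares in every set converge. All the equations persist in the limit. Moreover, an agent has a positive share in $S$ only if she attains the minimum in $Q^O(S)$, for a main slot, or in $Q(S)$, for a side slot. We work at the limit from here on, and fix $k<\Theta$ with $\theta\in[k,k+1]$.

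\smallskip
\fbox{Step 3} \emph{The main slots.} There are fewer than $5q$ intervals, so some main slot has at most four. By $F_4$ every main slot has at most four of positive length. (This is the constraint method of \cite{BFZ14}.) By $F_3$ each has length at most $1/q$. So every variant of a main slot lies in eight cells, and is $(\alpha^k-1)$-tame by Lemma~\ref{lem:stages}(iii).

At most $2e+1$ items have $0<z_g<1$. Hence the common value of $F_5$ is at most $(2e+1)/(4q)<3/16$, and no item has both $y_{jg}=1$ and $z_g\in[\frac14,\frac12]$. So an item whose membership in $S_j$ is uncertain has an endpoint of an interval of $j$ inside its site. There are at most eight such items. By $F_1$ and $F_2$, every variant $S$ of a main slot satisfies
\begin{equation}\label{eq:main}
|Q^O(S)-\lambda|\le8,\qquad |f(S)-\beta|\le8.
\end{equation}
In particular $u_a-f(S)\ge Q^O(S)$, so $Q(S)=Q^O(S)$. The slack of $a$ for $S$ at payment $Q(S)$ is at most $3C+33=213$.

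Tameness gives $\alpha_*-1<\beta\le h$, and so $\alpha(0)<\beta+10<\alpha(\Theta)$. The fixed point therefore has $0<\theta<\Theta$ and $\alpha(\theta)=\beta+10$. It follows that
\begin{equation}\label{eq:level}
\beta+8\le\alpha^k-1,\qquad \alpha^{k+1}\le\beta+11.
\end{equation}
Write $w=w^{k+1}$. By \eqref{eq:main}, \eqref{eq:level}, tameness and Lemma~\ref{lem:auction}, every variant $S$ of a main slot satisfies
\begin{equation}\label{eq:tenant}
v_l(S)\le\tau_l(\alpha^k-1)\le w_l+C\qquad\text{for all }l\in H.
\end{equation}

\fbox{Step 4} \emph{The side slots.} For a side slot $j$, the fixed point satisfies
\begin{equation}\label{eq:side}
\E\,Q(S_j)\le\lambda+b(t_j)\ \text{ if }t_j<1,\qquad \E\,Q(S_j)\ge\lambda+b(t_j)\ \text{ if }t_j>0.
\end{equation}
Any variant $S$ of $j$ is a rounding of $x_j(\theta,t_j)$, so $Q(S)$ is within $2$ of this expectation. The two missing inequalities are replaced by Proposition~\ref{prop:schedule}(ii). If $t_j=0$, compare $S$ with a variant $S'$ of a main slot. We have $v_i(S)\le\ell_i+C\le v_i(S')+C$ for all $i$, whence $Q(S)\ge\lambda-8-C$. If $t_j=1$, then $Q(S)\le u_a-f(S)\le u_a-h+C\le\lambda+4C+17$. So every variant of every slot has
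\begin{equation}\label{eq:range}
\lambda-68\le Q(S)\le\lambda+257.
\end{equation}

\fbox{Step 5} \emph{The anchor has $\mu_a\le1$.} Use the matching of Proposition~\ref{prop:schedule}(iii). For a matched slot $j$, let $i_j$ be its tenant and $T_j$ the set that suits her. Put
\[
y_j=v_{i_j}(T_j)-w_{i_j}\in[-2\eps,2C],\qquad \Delta_j=Q(T_j)-\lambda+y_j.
\]
Define the \emph{gain} of a tenant $l$ as $u_l-\lambda-w_l$. By the definition of the ceiling, the gain of $i_j$ is at least $\Delta_j$.

The interval $(2C+3,2C+4]$ splits into $2n>s$ intervals of length $2\eps$. One of them, say $(\zeta,\zeta+2\eps]$, contains no $\Delta_j$. Let $J$ be the set of matched slots with $\Delta_j>\zeta$. The tenants of these slots have gain greater than $\zeta+2\eps$.

Consider a matched slot $j\notin J$. If $t_j\ge\frac23$, all its variants are $\succeq T_j$. Then \eqref{eq:side} gives $Q(T_j)\ge\lambda+2C+5$ and $\Delta_j>\zeta$, a contradiction. So $t_j<\frac23$ and every variant $S$ of $j$ has $S\preceq T_j$. We claim that
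\[
Q(S)-\lambda+y_j\le\zeta.
\]
If $t_j\le\frac13$ this holds because $Q(S)\le\lambda+2$. Otherwise $S=T_j$ and the left side is $\Delta_j$. Consequently, a tenant $l$ who is a champion of $S$ has gain
\[
v_l(S)-w_l+Q(S)-\lambda\le y_j+2\eps+Q(S)-\lambda\le\zeta+2\eps.
\]
Moreover $a$ is not a champion of $S$, since by \eqref{eq:level}
\[
f(S)+Q(S)\le(\beta+11+C)+(\lambda+\zeta+2\eps)\le\lambda+\beta+3C+15<u_a.
\]
Finally, a tenant who is a champion of a variant of a main slot has gain at most $C+8\le\zeta$, by \eqref{eq:main} and \eqref{eq:tenant}.

Thus $a$ and the $|J|$ tenants of $J$ have positive shares only in the slots of $J$ and in the unmatched side slot. These slots carry weight $|J|+1$ in total, and each of those tenants takes weight exactly $1$. Hence $\mu_a\le1$.

\smallskip
\fbox{Step 6} \emph{Rounding.} By Step 5, $\gamma\le1$. Form a matrix with a row for each agent and a column for each slot. In a side column $j$ its entries are $\mu_{ij}$. In a main column $j$ they are $\gamma\mu_{ij}$ for $i\in O$, and $1-\gamma$ for $a$. This matrix is doubly stochastic, because $q(1-\gamma)+\mu_a=1$. By Birkhoff's theorem its support contains a perfect matching.

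Give each agent a variant of her slot of which she is a champion. The only possible exception is that $a$ is matched to a main slot, and then she gets any variant of it. Attach to each bundle its ceiling. The bundles are disjoint by Step 1, and Lemma~\ref{lem:repair} applies with $\sigma=213$. It yields an envy-free partial outcome whose payments lie in $[\lambda-68,\lambda+470]$, by \eqref{eq:range}. Payments have not fallen and $a$ has utility $u_a$, so her slack for every main bundle is still at most $213$.

An item can be unallocated only if some $x_{jg}$ is fractional, or $\omega_g>0$, or $\xi$ has a cut inside its site. There are at most $2e+1+5(q-1)\le5n$ such items.
\end{proof}

\subsection{Main Results}

\begin{theorem}\label{thm:chores}
There is an absolute constant $c$ such that every instance of monotone chores with $n$ agents has an envy-free outcome with subsidies of total at most $cn$.
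\end{theorem}
\begin{proof}
Bounded $n$ is covered by \cite{KMS25}. For large $n$, take the partial outcome of Proposition~\ref{prop:exists} and shift its payments into $[0,538]$. Proposition~\ref{prop:complete} gives an envy-free outcome with payments $p'$ satisfying
\begin{equation}\label{eq:total}
\sum_j|p'_j|\le538n+5n+e(1+\ln e)+213n\le760n,
\end{equation}
since $e\le n^{2/3}$. For chores no payment falls, so $p'\ge0$.
\end{proof}

\begin{theorem}\label{thm:transfers}
There is an absolute constant $c$ such that every instance of monotone goods or monotone chores with $n$ agents has an envy-free outcome with transfers $p$ satisfying $\sum_j|p_j|\le cn$.
\end{theorem}
\begin{proof}
Bounded $n$ is again covered by \cite{KMS25}, and the derivation of \eqref{eq:total} applies to goods as well. Subtracting the mean payment from every payment gives transfers, and at most doubles the sum of the absolute values.
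\end{proof}

Neither theorem can be improved by more than a constant factor.

\begin{example}
Let all agents have the valuation $-|S|$. In an envy-free outcome, $p_j-|B_j|$ is the same for all $j$. With $n-1$ chores some bundle is empty, so subsidies satisfy $p_j\ge|B_j|$ and total at least $n-1$. With $m=\lfloor n/2\rfloor$ chores, transfers satisfy $p_j=|B_j|-m/n$. At least $n/2$ bundles are empty, so $\sum_j|p_j|\ge\lfloor n/2\rfloor$. The valuation $|S|$ gives the same bound on transfers for goods.
\end{example}

\section{Discussion \& Related Work}\label{sec:discussion}

We comment on what our results leave open for goods, and on how they relate to discrepancy.

\subsection{Subsidies for Goods}

Proposition~\ref{prop:exists} treats goods and chores alike. The difference appears in Proposition~\ref{prop:complete}, where up to $5n$ items may be added to a single bundle. If they are chores, the holder of that bundle receives $O(n)$, which we can afford. If they are goods, she may have to pay $\Omega(n)$. This is acceptable as a transfer, but turning it into a subsidy would mean giving that amount to everybody else. The best bound on subsidies for monotone goods therefore remains the $O(n\log n)$ of \cite{DMS26}. That result also bounds each individual payment by $O(\log n)$ and comes with a polynomial-time algorithm. Ours do neither.

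\subsection{Discrepancy}

The approach of \cite{DF25} makes all $n$ agents almost indifferent among all bundles. It cannot give a linear total, because the error in such a division can be $\Omega(\sqrt n)$ even for additive valuations (see the discussion in \cite{DMS26}). We ask for indifference from one agent only, which takes a bounded number of intervals per bundle. The other agents are handled through their utility levels. Since variants of different slots never compete for an item, Birkhoff's theorem satisfies these agents exactly, and the rounding costs only unallocated items.

\section{Conclusions}\label{sec:conclusions}

We have determined, up to constant factors, two worst-case costs of envy-freeness under monotone valuations. First, the total subsidy needed for chores is $\Theta(n)$ (Theorem~\ref{thm:chores}). Second, the total transfer needed for goods, or for chores, is $\Theta(n)$ (Theorem~\ref{thm:transfers}). Both statements hold for every number of agents, independently of the number of items.

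It remains open whether such outcomes can be computed efficiently, whether a constant payment per agent suffices, and whether a linear subsidy suffices for goods.

\end{document}
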